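# Sharp Gaussian Equivalence and Page Curves for Maximum-Entropy Ensembles of Quantum Subsystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum-entropy ensemble of subsystem states with average $\rho_0$ is known to share its level density with the correlated Wishart ensemble (CWE), up to an error $O(K^{-1/2})$ in the environment dimension $K$. We show that the optimal coupling error is $\sqrt{2\operatorname{Tr}\rho_0^2/\pi K}$ to leading order, uniformly in $\rho_0$ and in the subsystem dimension. We also extend the equivalence to individual eigenvalues and to the entanglement entropy. We then allow arbitrary linear constraints on the global state, and prove that the ensemble always lies within an absolute constant of a Gaussian ensemble, in the transport metric set by the Gaussian covariance. When both marginals are fixed, this Gaussian has a Cauchy variance profile, which rules out the anticipated doubly correlated Wishart limit. Finally, we prove a finite-temperature Page theorem: for any two marginals, the average entanglement is within three nats of the largest value that any ensemble with those marginals can have.

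---

*Introduction.*—A Haar-random bipartite state is almost maximally entangled [2], and its Schmidt spectrum follows the Marchenko–Pastur law. Shakeshaft, White and Miller [1] recently asked what replaces these facts when the average reduced state is a prescribed $\rho_0$. They showed that the level density of the maximum-entropy (ME) ensemble approaches that of the *correlated Wishart ensemble* (CWE), with an error $O(K^{-1/2})$. Their bound does not resolve individual eigenvalues, and they leave the entropy open. Their identification $M\approx K\rho_0^{-1}$ of the Lagrange multiplier is heuristic. They also anticipate that constraining both system and environment leads to the *doubly correlated* Wishart ensemble.

The difficulty is the normalisation of the state. For unnormalised vectors the entropy maximiser is Gaussian [3]. Its Born-weighted projection, the Scrooge ensemble, maximises a Rényi entropy but differs from the Shannon maximiser [4,5]. The latter is the complex Bingham distribution [6], for which saddlepoint, high-dimensional and large-parameter approximations are known [7–9]. Müller, Gross and Eisert [10] found a Gaussian approximation and a determinant principle for states with one exactly fixed expectation value, under conditions on the spectrum of the observable. Classical matrices with given row and column sums have similar independent-entry models [11,12].

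In this work, we find the exact rate in the theorem of Ref. [1], prove the multiplier formula, and compare the two ensembles eigenvalue by eigenvalue. We then prove a Gaussian equivalence for arbitrary linear constraints, with no spectral assumptions. We use it to show that the doubly correlated prediction fails, and we determine the Page curve under two constraints up to an absolute constant. All proofs are in the Supplemental Material (SM).

*Maximum-entropy ensemble.*—We regard a unit vector $\psi\in\mathbb C^d\otimes\mathbb C^K$ as a $d\times K$ matrix, so that its reduced state is $\rho=\psi\psi^\dagger$. We put $N=dK\ge2$ and do not require $K\ge d$.

Let $\mathcal V$ be a real linear space of observables on $\mathbb C^N$ that contains $I$, and let $\Gamma_0$ be a full-rank state. We call a state *feasible* if it agrees with $\Gamma_0$ on every observable in $\mathcal V$. Among ensembles with a feasible average, the one of largest entropy relative to the Haar measure has density

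$$P_{\rm ME}(\psi)\propto e^{-\langle\psi|\mathcal M|\psi\rangle},\qquad \mathcal M\in\mathcal V. \tag{1}$$

We write $\Gamma=\mathbb E|\psi\rangle\langle\psi|$ for its average. We compare $\psi$ with the Gaussian vector $g\sim\mathcal{CN}(0,\Gamma_*)$, where $\Gamma_*$ is the feasible state of largest determinant, and we set $W=gg^\dagger$.

The *one-sided* problem of Ref. [1] is $\mathbb E\rho=\rho_0$. There $\mathcal M=M\otimes I$ and $\Gamma=\Gamma_*=\rho_0\otimes I/K$, and $W$ is a CWE matrix with covariance $\rho_0$.

Our starting point is an exact equipartition identity (SM, Sec. I). For a suitable choice of the gauge $\mathcal M\mapsto\mathcal M+\alpha I$,

$$\mathcal M\Gamma=I-\Delta,\qquad \Delta\succ0,\qquad \operatorname{Tr}\Delta=1. \tag{2}$$

A Gaussian would have $\mathcal M\Gamma=I$, so normalisation removes exactly one unit from the $N$ modes in total. For the one-sided problem, in the gauge $M\succ0$, $\operatorname{Tr}M^{-1}=1/K$ of Ref. [1], we deduce

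$$\|M\rho_0-KI\|_{\rm op}\le1. \tag{3}$$

*Asymptotic spectral properties.*—Let $\lambda(\cdot)$ be the vector of eigenvalues in decreasing order, and define

$$\mathcal D=\inf\ \mathbb E\,\|\lambda(\rho)-\lambda(W)\|_1, \tag{4}$$

where the infimum is over all couplings of the two ensembles. The norm in Eq. (4) equals the Wasserstein-1 distance between the empirical level densities of $d\rho$ and $dW$. The estimates of Ref. [1] give $\mathcal D=O(K^{-1/2})$ for the one-sided problem. We strengthen this in three ways.

(i) *The exact rate* (SM, Sec. II.1). For the one-sided problem with any $d$, any $\rho_0$ and any $K\ge2$,

$$\left|\,\mathcal D-\sqrt{\frac{2\operatorname{Tr}\rho_0^2}{\pi K}}\,\right|\le\frac{7\|\rho_0\|_{\rm op}}{K}. \tag{5}$$

Since $\|\rho_0\|_{\rm op}^2\le\operatorname{Tr}\rho_0^2$, the relative error is $O(K^{-1/2})$ uniformly. The gain over the earlier bound is the factor $\sqrt{\operatorname{Tr}\rho_0^2}$, which is exponentially small in the subsystem size at finite temperature.

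(ii) *Individual eigenvalues* (SM, Sec. II.2). For the one-sided problem, put $\kappa=\|\rho_0\|_{\rm op}/\sqrt{K\operatorname{Tr}\rho_0^2}\le K^{-1/2}$. There is a coupling in which, with probability at least $1-C\kappa$,

$$W=F\rho F,\qquad F=\exp\!\left(\frac{\eta\,\rho_0}{2\sqrt{K\operatorname{Tr}\rho_0^2}}\right). \tag{6}$$

Here $\eta$ is a single standard normal variable, independent of $\rho$, and $C$ always denotes an absolute constant. On this event,

$$e^{-\kappa|\eta|}\lambda_k(W)\le\lambda_k(\rho)\le e^{\kappa|\eta|}\lambda_k(W)\qquad\text{for all }k. \tag{7}$$

If $d\asymp K$ and $d\|\rho_0\|_{\rm op}$ is bounded, then $\kappa=O(1/d)$. This is far below the relative fluctuation $d^{-2/3}$ at a soft edge. Hence, whenever the largest CWE eigenvalue has a Tracy–Widom limit on that scale (see Ref. [14] for conditions), the largest ME eigenvalue has the same limit with the same centring and scaling.

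(iii) *Arbitrary constraints* (SM, Sec. II.3). Define $\mathcal W^2=\inf\mathbb E\langle\psi-g|\Gamma_*^{-1}|\psi-g\rangle$, again over all couplings. For every $N$, $\mathcal V$ and $\Gamma_0$,

$$\tfrac18\le\mathcal W\le5. \tag{8}$$

Independent samples would give $2N$ in place of $\mathcal W^2$. The lower bound shows that the estimate has the right order for every set of constraints. We further obtain

$$\tfrac13\|\Gamma_*\|_{\rm op}\le\mathcal D\le10\sqrt{\|\Gamma_*\|_{\rm op}}, \tag{9}$$

so that $\mathcal D\to0$ *if and only if* $\|\Gamma_*\|_{\rm op}\to0$. For the one-sided problem the condition is $\|\rho_0\|_{\rm op}/K\to0$, which can hold at fixed $K$.

For $d\ge3$, the von Neumann entropy satisfies

$$\big|\mathbb E S(\rho)-\mathbb E S(W/\operatorname{Tr}W)\big|\le17\sqrt{\|\Gamma_*\|_{\rm op}}\ \ln d. \tag{10}$$

This settles the von Neumann case of the entropy question raised in Ref. [1].

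*Two constrained marginals.*—We now also fix the average state of the environment to be $\sigma_0$. Let $p_i$ and $q_j$ be the eigenvalues of $\rho_0$ and $\sigma_0$. In a product eigenbasis, the entries of $g$ are independent, with variances

$$\gamma_{ij}=\frac1{A_i+B_j},\qquad \sum_j\gamma_{ij}=p_i,\qquad\sum_i\gamma_{ij}=q_j. \tag{11}$$

This Cauchy matrix is the continuous form of the classical "typical table" [11,12]. We have $\|\Gamma_*\|_{\rm op}\le\min(\|\rho_0\|_{\rm op},\|\sigma_0\|_{\rm op})$, so Eq. (9) gives convergence as soon as either marginal has large min-entropy. No tameness condition of the kind used in Ref. [12] is needed. The level density is then that of a Gram matrix with a variance profile, a standard object in random matrix theory [15].

The doubly correlated Wishart ensemble has the product profile $p_iq_j$ instead. Suppose that $d/K\to c\in(0,\infty)$, and that the spectra of $d\rho_0$ and $K\sigma_0$ lie in a fixed interval $[1/L,L]$ and converge to measures $\nu_1$ and $\nu_2$. Let $\mu$ and $\mu'$ be any limit points of the mean level densities of the ME and doubly correlated ensembles. We show in SM Sec. III that their first two moments agree, but

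$$\int x^3\,d\mu-\int x^3\,d\mu'\ \ge\ \frac{3c\,G_1^2G_2^2}{256L^8},\qquad G_k=\iint|x-y|\,d\nu_k(x)\,d\nu_k(y). \tag{12}$$

The limits therefore differ whenever neither $\nu_1$ nor $\nu_2$ is a point mass. The End Matter gives an explicit example.

*Page curves.*—For a state $\rho$, let $\Phi_\rho(t)=\sum_k\min(\lambda_k(\rho),t)$. Define

$$S_*=\int_0^1\min\{\Phi_{\rho_0}(t),\Phi_{\sigma_0}(t)\}\,\frac{dt}t-1. \tag{13}$$

This is the entropy of the most mixed spectrum that majorises both $p$ and $q$, namely their join in the majorisation lattice [16]. By concavity, no ensemble with average marginals $\rho_0$ and $\sigma_0$ has average entanglement above $S_*$. We prove in SM Sec. IV that the ME ensemble nearly attains this value:

$$S_*-3\ \le\ \mathbb E S(\rho)\ \le\ S_*. \tag{14}$$

Equation (14) holds for all $d$ and $K$ and all full-rank marginals. For maximally mixed marginals, $S_*=\ln\min(d,K)$, as in Page's theorem. The choice $\sigma_0=I/K$ gives the one-sided problem.

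As an example, let both marginals be the thermal state of an open transverse-field Ising model (TFIM) on $N_d$ qubits, with fixed nonzero couplings and fixed $0<\beta<\infty$. Its heat capacity $C_V=\beta^2\operatorname{var}H$ is of order $N_d$. We find

$$\mathbb E_{\rm ME}\,S\ge S(\rho_0)-3,\qquad \mathbb E_{\rm DC}\,S\le S(\rho_0)-\sqrt{C_V/\pi}+O(1), \tag{15}$$

where DC denotes the normalised doubly correlated ensemble. That ensemble thus has a square-root deficit of the kind found for chaotic eigenstates by Murthy and Srednicki [17]. The ME ensemble has none, and the gap between the two diverges with system size.

*Discussion.*—Under any linear constraints, the ME ensemble is close to a Gaussian, and its covariance is found by maximising a determinant. With one constrained marginal this gives the CWE. With two it gives a Cauchy profile, because the multipliers add in the *inverse* covariance. The doubly correlated ensemble arises instead when the whole global average is fixed to $\rho_0\otimes\sigma_0$, a case that Eq. (8) also covers.

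Some questions remain. The error in Eq. (7) is comparable to the level spacing, so it does not by itself give bulk spacing statistics. For general constraints, the two sides of Eq. (9) do not match. We have not optimised the constants in Eqs. (8) and (14).

## End matter: One thermal qubit on each side

Take $d=K=2n$ and $\rho_0=\sigma_0=\frac12\operatorname{diag}(1+z,1-z)\otimes I_n/n$, with polarisation $0<z<1$. A block-constant profile with these marginals has $n^2\gamma_{+-}=n^2\gamma_{-+}=y$ and $n^2\gamma_{\pm\pm}=\frac12(1\pm z)-y$.

The profile has the form (11) when $\gamma_{++}^{-1}+\gamma_{--}^{-1}=2\gamma_{+-}^{-1}$, that is, when $8y^2-6y+1-z^2=0$. The admissible root and the product value are

$$y_{\rm ME}=\frac{3-\sqrt{1+8z^2}}8,\qquad y_{\rm DC}=\frac{1-z^2}4 .$$

By Eq. (S9), the limiting third moment of the level density is $5+15z^2-12z^2y$. The ME value therefore exceeds the doubly correlated one by

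$$\tfrac32z^2\left(\sqrt{1+8z^2}-1-2z^2\right)=3z^4+O(z^6).$$

This is positive for all $0<z<1$. It first appears at fourth order in the inverse temperature.

---

# Supplemental material

## I. Maximum-entropy ensemble

### I.1 Results from the literature

We use the following published results.

**(F1)** Convolutions of log-concave functions, and linear images of log-concave laws, are log-concave [18].

**(F2)** A probability density $f$ on $\mathbb R$ with variance $V$ satisfies $V\sup f^2\ge1/12$. If $f$ is log-concave, then also $V\sup f^2\le1$ [19].

**(F3)** If $U\ge0$ has a log-concave law, then $t\mapsto\mathbb EU^t/t!$ is log-concave for real $t\ge0$ [20]. When $\mathbb EU=1$, this function equals $1$ at $t=0$ and $t=1$, so its derivative at $0$ is non-negative. Hence $-\mathbb E\ln U$ is at most Euler's constant, which is below $0.578$.

**(F4)** Let $X_1,\dots,X_d$ be independent with log-concave densities, and let $\Psi$ be bounded and non-decreasing in each coordinate. Then $\mathbb E[\Psi(X)\mid\sum_jX_j=t]$ is non-decreasing in $t$ [13]. Two laws that are ordered on all such $\Psi$ have a coupling that is ordered coordinatewise [21].

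**(F5)** Let $X_a$ be independent and centred, with total variance $V$. The Wasserstein-1 distance between $\sum_aX_a$ and $\mathcal N(0,V)$ is at most $V^{-1}\sum_a\mathbb E|X_a|^3$ [22].

**(F6)** Write $\|x\|_\Gamma^2=\langle x|\Gamma^{-1}|x\rangle$. If $\chi\in\mathbb C^N$ has relative entropy $D$ with respect to $\mathcal{CN}(0,\Gamma)$, then it has a coupling with $g\sim\mathcal{CN}(0,\Gamma)$ such that $\mathbb E\|\chi-g\|_\Gamma^2\le D$. This is Talagrand's inequality [23], applied to $\sqrt2\,\Gamma^{-1/2}\chi\in\mathbb R^{2N}$.

**(F7)** For $d\ge3$, the map $\psi\mapsto S(\psi\psi^\dagger)$ is Lipschitz on the unit sphere with constant $\sqrt8\ln d$ [24, Lemma III.2].

### I.2 Maximum-entropy measure

On traceless $\mathcal M\in\mathcal V$, consider the convex function $\ln\int e^{-\langle\psi|\mathcal M|\psi\rangle}d\psi+\operatorname{Tr}\mathcal M\Gamma_0$. Along the ray through $\mathcal M\ne0$, its asymptotic slope is $\operatorname{Tr}\mathcal M\Gamma_0-\lambda_{\min}(\mathcal M)>0$. It therefore has a minimum, and stationarity says that the average of the density (1) is feasible. Gibbs' inequality shows that this density is the unique entropy maximiser.

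Similarly, strict concavity of $\ln\det$ shows that $\Gamma_*$ is the unique full-rank feasible state with $\Gamma_*^{-1}\in\mathcal V$.

We work in an eigenbasis of $\mathcal M$, with eigenvalues $m_1\le\dots\le m_N$. The phases of the components $\psi_a$ are uniform, and are independent of each other and of the weights $r_a=|\psi_a|^2$. The weights have density $e^{-m\cdot r}/Z(1)$ on the simplex [6,7], where

$$Z(t)=\int_{\mathbb R_+^N}e^{-m\cdot x}\,\delta\Big(t-\sum_ax_a\Big)\,dx=t^{N-1}\int e^{-t\,m\cdot r}\,dr \tag{S1}$$

and $dr=dr_1\cdots dr_{N-1}$. In particular, $\Gamma$ is diagonal, with entries $s_a=\mathbb Er_a$.

The shift $\mathcal M\mapsto\mathcal M+\alpha I$ multiplies $Z(t)$ by $e^{-\alpha t}$. There is thus a unique gauge with $Z'(1)=0$. We call it the *modal gauge* and use it unless stated otherwise.

### I.3 Equipartition identity

**Lemma 1.** *There is a random variable $\xi\in[0,1]$, with log-concave survival function $h$, such that*

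$$s_a=\int_0^1e^{-m_ax}h(x)\,dx,\qquad m_as_a=1-\delta_a,\qquad\delta_a=\mathbb Ee^{-m_a\xi},\qquad\sum_a\delta_a=1. \tag{S2}$$

*Moreover:*

1. *All $m_a$ are positive, and $s_a$ and $\delta_a$ decrease as $m_a$ increases.*
2. *If $m_b\le2m_a$, then $s_a\le2s_b$.*
3. *$\mathbb Er_ar_b\le s_as_b$ for $a\ne b$, and $\mathbb Er_a^2\le2s_a^2$.*

*Proof.* The function $Z$ is a convolution of exponentials, so it is log-concave by (F1). In the modal gauge its maximum is at $t=1$. Also $Z(0)=0$, since $N\ge2$. Hence $h(x)=Z(1-x)/Z(1)$, extended by zero for $x>1$, is log-concave and decreases continuously from $1$ to $0$. Define $\xi$ by $P(\xi>x)=h(x)$.

Translating the integration variables in Eq. (S1) gives, for $x_a\ge0$,

$$P(r_a>x_a\text{ for all }a)=e^{-m\cdot x}\,h\Big(\sum_ax_a\Big). \tag{S3}$$

This gives the formula for $s_a$, and integration by parts gives $m_as_a=1-\delta_a$. By the second form in Eq. (S1), the condition $Z'(1)=0$ reads $\sum_am_as_a=N-1$. Hence $\sum_a\delta_a=1$.

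Every $\delta_a$ is positive, so every $\delta_a$ is below $1$, and therefore $m_a>0$. The function $s(m)=\int_0^1e^{-mx}h(x)\,dx$ is decreasing, while $ms(m)=1-\mathbb Ee^{-m\xi}$ is increasing. This proves item 1. It also gives $s(m_a)\le2s(2m_a)\le2s(m_b)$, which is item 2.

Log-concavity and $h(0)=1$ imply $h(x+y)\le h(x)h(y)$. By Eq. (S3), the integral $\iint_{\mathbb R_+^2}e^{-m_ax-m_by}h(x+y)\,dx\,dy$ equals $\mathbb Er_ar_b$ for $a\ne b$, and $\frac12\mathbb Er_a^2$ for $a=b$. Item 3 follows. ∎

Equation (2) is Eq. (S2) with $\Delta=\operatorname{diag}(\delta_a)$. In the one-sided problem, each eigenvalue $m_j$ of $M$ occurs $K$ times in $\mathcal M$, with mean weight $s_j=p_j/K$. Setting $\tau_j=K\delta_j$, we obtain

$$m_jp_j=K-\tau_j,\qquad\tau_j>0,\qquad\sum_{j=1}^d\tau_j=1. \tag{S4}$$

**Corollary 2.** *Equation (3) holds.*

*Proof.* The ratio $\tau_j/p_j=\delta_j/s_j$ is the mean of the non-decreasing function $-h'/h$ under the density proportional to $e^{-m_jx}h(x)$. It is therefore largest for the smallest multiplier $m_1$, which belongs to the largest eigenvalue $p_1$.

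The gauge of Ref. [1] is $M+\alpha I$, where $\sum_jKp_j/(K-\tau_j+\alpha p_j)=1$. This sum is decreasing in $\alpha$. It is at least $1$ at $\alpha=0$ and at most $1$ at $\alpha=\tau_1/p_1$. Hence $0\le\alpha p_j\le1$, and $|(m_j+\alpha)p_j-K|=|\alpha p_j-\tau_j|\le1$. ∎

## II. Ensemble equivalence

We first find the exact rate for the one-sided problem by a monotone coupling (Prop. 3). We then show, for general constraints, that one extra random variable makes the ME ensemble nearly Gaussian (Prop. 4). Finally, we compare $\Gamma$ with $\Gamma_*$ (Lemma 6) and deduce the transport bound (Theorem 7).

Throughout, $T=\operatorname{Tr}W=\|g\|_2^2$. It is a sum of independent exponential variables, with mean $1$ and variance $\operatorname{Tr}\Gamma_*^2$.

### II.1 Exact rate for the level density

**Proposition 3.** *For the one-sided problem with $K\ge2$,*

$$\mathbb E|T-1|\le\mathcal D\le\mathbb E|T-1|+\frac{2\|\rho_0\|_{\rm op}}{K-1}.$$

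*Consequently Eq. (5) holds.*

*Proof.* In any coupling, $\|\lambda(\rho)-\lambda(W)\|_1\ge|\operatorname{Tr}\rho-\operatorname{Tr}W|$. This gives the lower bound.

For the upper bound we separate row lengths from row directions, as in Ref. [1]. Let $\Theta$ be a $d\times K$ matrix whose rows are independent uniform unit vectors. For $x\in\mathbb R_+^d$, put $\Xi(x)=\operatorname{diag}(\sqrt x)\,\Theta\Theta^\dagger\operatorname{diag}(\sqrt x)$. Its trace is $\sum_jx_j$, and its nonzero eigenvalues are those of $\Theta^\dagger\operatorname{diag}(x)\Theta$. Each ordered eigenvalue is thus non-decreasing in $x$. Therefore

$$\|\lambda(\Xi(x))-\lambda(\Xi(y))\|_1=\sum_j(y_j-x_j)\quad\text{if }x\le y\text{ coordinatewise}. \tag{S5}$$

Let $X_j'$ be independent gamma variables with shape $K$ and rate $m_j$, and put $T'=\sum_jX_j'$. Let $R$ have the law of $X'$ conditioned on $T'=1$. Put $X_j=(1-\tau_j/K)X_j'$, which has rate $K/p_j$ by Eq. (S4). With $\Theta$ independent of these variables, $\rho=\Xi(R)$ is ME distributed and $W=\Xi(X)$ is CWE distributed.

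By (F4), the law of $X'$ given $T'\ge1$ dominates the law of $R$, which in turn dominates the law of $X'$ given $T'<1$. We choose an ordered coupling on each of these two events. Then $R$ and $X'$ are always comparable, and $X\le X'$. Using Eq. (S5) twice,

$$\|\lambda(\rho)-\lambda(W)\|_1\le|T'-1|+(T'-T)\le|T-1|+2(T'-T).$$

The upper bound follows, because $\mathbb E(T'-T)=\sum_j\tau_jp_j/(K-\tau_j)\le\|\rho_0\|_{\rm op}/(K-1)$.

Finally, write $T-1=\sum_as_a(E_a-1)$ with $E_a$ independent standard exponentials. We have $\sum_as_a^2=\operatorname{Tr}\rho_0^2/K$ and $\mathbb E|E_a-1|^3=12/e-2<3$. By (F5), $\mathbb E|T-1|$ is within $3\|\rho_0\|_{\rm op}/K$ of $\sqrt{2\operatorname{Tr}\rho_0^2/\pi K}$. Since $2/(K-1)\le4/K$, Eq. (5) follows. ∎

### II.2 Restoring the missing degree of freedom

We return to general constraints. Put $v_a=s_a/\|s\|_2$ and $\kappa=v_1=\|\Gamma\|_{\rm op}/\|\Gamma\|_2$. For the one-sided problem this is the $\kappa$ of the main text.

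**Proposition 4.** *Let $\eta\sim\mathcal N(0,b^2)$ be independent of $\psi$, and put $\chi=e^{\eta\Gamma/(2\|\Gamma\|_2)}\psi$. Let $D(b)$ be the relative entropy of $\chi$ with respect to $\mathcal{CN}(0,\Gamma)$. Then*

$$D(1/2)\le9/4,\qquad D(1)\le C\kappa^2.$$

*Proof.* We compute $D(b)$ exactly and then bound its terms.

*Exact formula.* Both vectors have independent uniform phases. It therefore suffices to compare the weights $x_a=r_ae^{\eta v_a}$ with independent exponentials of means $s_a$.

The map $(r,\eta)\mapsto x$ is a bijection onto $(0,\infty)^N$, because $\sum_ax_ae^{-\eta v_a}$ decreases strictly from $\infty$ to $0$ as $\eta$ increases. Its Jacobian is $dx=e^{\eta\sum_av_a}(v\cdot r)\,dr\,d\eta$. Using $\mathbb E\,m\cdot r=N-1$, we find

$$D(b)=-(N-1)-\ln Z(1)-\tfrac12\ln(2\pi eb^2)-\mathbb E\ln(v\cdot r)+\sum_a\Big(\ln s_a+e^{b^2v_a^2/2}\Big).$$

Put $u_a=1/m_a=s_a/(1-\delta_a)$. Then $f=Z\prod_am_a$ is the density of $\sum_au_aE_a$. It has variance $\|u\|_2^2$, and its maximum is at $1$. Put also $U=v\cdot r/\|s\|_2$, which has mean $1$ and is log-concave by (F1). Then $D(b)=D_1+D_2+D_3+D_4$, where

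$$\begin{aligned}
D_1&=1+\sum_a\ln(1-\delta_a)+\ln\frac{\|u\|_2}{\|s\|_2}, &\quad D_2&=-\ln\big(\sqrt{2\pi}\,\|u\|_2f(1)\big),\\
D_3&=-\mathbb E\ln U, &\quad D_4&=\sum_a\big(e^{b^2v_a^2/2}-1\big)-\tfrac12-\ln b.
\end{aligned}$$

*Universal bound.* Since $\|u\|_2\le\|s\|_2/(1-\delta_1)$,

$$D_1\le1+\sum_{a\ge2}\ln(1-\delta_a)\le1-\sum_{a\ge2}\delta_a=\delta_1\le1. \tag{S6}$$

By (F2), $D_2\le\frac12\ln(6/\pi)<0.324$. By (F3), $D_3<0.578$. Convexity and $\sum_av_a^2=1$ give $D_4\le e^{b^2/2}-\frac32-\ln b$, which is below $0.327$ for both $b=1/2$ and $b=1$. Hence $D(1/2)$ and $D(1)$ are both below $9/4$.

*Small $\kappa$.* By the universal bound, we may assume that $\kappa$ is below a small absolute constant, and in particular that $\kappa\le1/32$.

We first show that $\epsilon=u_1/\|u\|_2$ is small as well. Let $f_1$ be the density of $\sum_{a\ge2}u_aE_a$. Its variance is $V_1\ge(1-\kappa^2)\|s\|_2^2$. The weight $r_1$ has density $m_1e^{-m_1x}f_1(1-x)/f(1)$. By both parts of (F2), this is at most $\ell=\sqrt{12(V_1^{-1}+m_1^2)}$.

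A non-negative variable with density at most $\ell$ has mean at least $1/(2\ell)$. Therefore

$$1\le4\ell^2s_1^2\le48\left[\frac{\kappa^2}{1-\kappa^2}+(1-\delta_1)^2\right].$$

This forces $1-\delta_1\ge1/8$, and hence $\epsilon\le8\kappa\le1/4$.

Next put $w=u/\|u\|_2$, and let $\tilde f$ be the density of $\sum_aw_a(E_a-1)$. Its characteristic function is $\varrho(t)e^{i\vartheta(t)}$, where

$$e^{-t^2/2}\le\varrho(t)=\prod_a(1+w_a^2t^2)^{-1/2}\le\Big(1+\frac{t^2}{16}\Big)^{-8},\qquad|\vartheta(t)|\le\sum_a|w_at-\arctan w_at|\le\frac{\epsilon|t|^3}3.$$

The upper bound on $\varrho$ uses $w_a^2\le1/16$ and the concavity of the logarithm. Fourier inversion and $\cos\vartheta\ge1-\vartheta^2/2$ give $\tilde f(0)\ge(2\pi)^{-1/2}-C\epsilon^2$. Since $\|u\|_2f(1)=\max\tilde f$, we obtain $D_2\le C\kappa^2$.

Fourier inversion also gives $\sup|\tilde f''|\le C$. Together with $f'(1)=0$ and (F2), this bounds the density of $\xi$ by $f'(1-x)/f(1)\le Cx/\|u\|_2^2$. Hence $\delta_1=\mathbb Ee^{-m_1\xi}\le C\epsilon^2$, and Eq. (S6) gives $D_1\le C\kappa^2$.

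For $D_3$, item 3 of Lemma 1 gives $\operatorname{var}U\le\sum_av_a^4\le\kappa^2$. If $U$ is constant, then $D_3=0$. If not, its density is non-decreasing on $[0,\frac12]$. Indeed, by unimodality it would otherwise be non-increasing on $[\frac12,\infty)$, and Chebyshev's inequality would give the contradiction

$$1-16\kappa^2\le P\big(|U-1|<\tfrac14\big)\le2P\big(\tfrac12\le U\le\tfrac34\big)\le32\kappa^2.$$

It follows that $\mathbb E[-\ln U\mid U<\frac12]\le1+\ln2$, while $P(U<\frac12)\le4\kappa^2$. For $x\ge\frac12$ we have $x-1-\ln x\le(x-1)^2$. Hence

$$D_3=\mathbb E(U-1-\ln U)\le\kappa^2+4(1+\ln2)\kappa^2.$$

Lastly, for $b=1$ we have $D_4\le\sum_av_a^4\le\kappa^2$. ∎

**Corollary 5.** *Equations (6) and (7) hold.*

*Proof.* Take $b=1$. By Pinsker's inequality, $\chi$ and $g$ can be coupled so that they are equal with probability at least $1-C\kappa$. In the one-sided problem $\chi=F\psi$, which gives Eq. (6). The matrix $F\rho F$ has the same spectrum as $\rho^{1/2}F^2\rho^{1/2}$, and $e^{-\kappa|\eta|}I\preceq F^2\preceq e^{\kappa|\eta|}I$. The min–max principle gives Eq. (7). ∎

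### II.3 Arbitrary linear constraints

In general $\Gamma\ne\Gamma_*$, and the equipartition identity controls the difference. Let $\varphi=(1+\sqrt5)/2$.

**Lemma 6.** *Let $y_1\le\dots\le y_N$ be the eigenvalues of $Y=\Gamma_*^{-1/2}\Gamma\,\Gamma_*^{-1/2}$. Then $y_N\le\varphi^2$ and $\sum_a(\sqrt{y_a}-1)^2\le2$.*

*Proof.* Both states are feasible, and both $\Gamma_*^{-1}$ and $\mathcal M$ lie in $\mathcal V$. Hence

$$\sum_ay_a=\operatorname{Tr}\Gamma_*^{-1}\Gamma=N,\qquad\operatorname{Tr}\mathcal M\Gamma_*=\operatorname{Tr}\mathcal M\Gamma=N-1.$$

By Lemma 1, $\mathcal M=\Gamma^{-1/2}(I-\Delta)\Gamma^{-1/2}$ with $\Delta$ a state. The matrix $\Gamma^{-1/2}\Gamma_*\Gamma^{-1/2}$ has eigenvalues $1/y_a$. The second identity therefore gives $N-1\ge\sum_ay_a^{-1}-y_1^{-1}$. Combining this with the first,

$$\sum_{a\ge2}\big(y_a+y_a^{-1}-2\big)\le1-y_1\le1. \tag{S7}$$

Every term is non-negative, so $y_N+y_N^{-1}\le3$, which gives $y_N\le\varphi^2$. For the second claim, use $(\sqrt y-1)^2\le y+y^{-1}-2$ for $a\ge2$, and $0<y_1\le1$ for $a=1$. ∎

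**Theorem 7.** *For all constraints, $1/8\le\mathcal W\le5$. If $\Gamma=\Gamma_*$, then $\mathcal W\le2$.*

*Proof.* Take $b=1/2$ in Prop. 4. Then

$$\mathbb E\|\chi-\psi\|_\Gamma^2=\sum_a\Big(e^{v_a^2/8}-2e^{v_a^2/32}+1\Big)\le e^{1/8}-2e^{1/32}+1<\tfrac14,$$

because each summand is a power series in $v_a^2$ with non-negative coefficients and no constant term. By (F6), $\chi$ is within transport distance $3/2$ of $g'\sim\mathcal{CN}(0,\Gamma)$. The triangle inequality gives a coupling with $\mathbb E\|\psi-g'\|_\Gamma^2\le4$. This settles the case $\Gamma=\Gamma_*$.

In general, Lemma 6 gives $\Gamma\preceq\varphi^2\Gamma_*$, so $\|\cdot\|_{\Gamma_*}\le\varphi\|\cdot\|_\Gamma$. Couple $g=\Gamma_*^{1/2}\zeta$ and $g'=\Gamma_*^{1/2}Y^{1/2}\zeta$ through a common $\zeta\sim\mathcal{CN}(0,I)$. Then $\mathbb E\|g-g'\|_{\Gamma_*}^2=\sum_a(\sqrt{y_a}-1)^2\le2$. Hence $\mathcal W\le2\varphi+\sqrt2<5$.

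For the lower bound, write $T-1=\operatorname{Re}\langle g-\psi|g+\psi\rangle$. The Cauchy–Schwarz inequality gives

$$\mathbb E|T-1|\le\mathcal W\Big(\sqrt{\operatorname{Tr}\Gamma_*^2}+\sqrt{\operatorname{Tr}\Gamma_*\Gamma}\Big)\le(1+\varphi)\,\mathcal W\,\|\Gamma_*\|_2.$$

On the other hand, $\mathbb E(T-1)^4=3\|\Gamma_*\|_2^4+6\operatorname{Tr}\Gamma_*^4\le9\|\Gamma_*\|_2^4$. Hölder's inequality then gives

$$\mathbb E|T-1|\ge\tfrac13\|\Gamma_*\|_2. \tag{S8}$$

Hence $\mathcal W\ge1/(3+3\varphi)>1/8$. ∎

**Corollary 8.** *Equations (9) and (10) hold.*

*Proof.* In an optimal coupling, $\mathbb E\|\psi-g\|_2^2\le\mathcal W^2\|\Gamma_*\|_{\rm op}$. The inequalities of Lidskii and Hölder give

$$\|\lambda(\rho)-\lambda(W)\|_1\le\|\rho-W\|_1\le\|\psi-g\|_2\,(1+\|g\|_2).$$

Hence $\mathcal D\le2\mathcal W\sqrt{\|\Gamma_*\|_{\rm op}}$. The lower bound in Eq. (9) follows from $\mathcal D\ge\mathbb E|T-1|$ and Eq. (S8).

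Now let $\hat g=g/\|g\|_2$. We have $\|g-\hat g\|_2\le|T-1|$ and $\operatorname{var}T\le\|\Gamma_*\|_{\rm op}$. Therefore

$$\mathbb E\|\psi-\hat g\|_2\le(\mathcal W+1)\sqrt{\|\Gamma_*\|_{\rm op}}.$$

Equation (10) follows from (F7), since $6\sqrt8<17$. ∎

*Remark 9.* For the one-sided problem, $\hat g$ generates the fixed-trace CWE. The last display bounds its distance from the ME ensemble by $3\sqrt{\|\rho_0\|_{\rm op}/K}$, compared with $3/\sqrt K$ in Ref. [1]. The random-POVM ensemble of that paper is $\hat g$ with the Born weight $T$. For any covariance, this weight changes the law by at most $\frac12\mathbb E|T-1|\le\frac12\sqrt{\operatorname{var}T}$ in total variation. The improved rate therefore holds for the POVM ensemble too.

## III. Two constrained marginals

Here $\mathcal V$ consists of the operators $A\otimes I+I\otimes B$, and we may take $\Gamma_0=\rho_0\otimes\sigma_0$. Since $\Gamma_*^{-1}\in\mathcal V$, the state $\Gamma_*$ is diagonal in a product basis, and so are its marginals. This proves Eq. (11). Shifting $A$ and $B$ by opposite constants, we arrange that $\min_iA_i=\min_jB_j>0$.

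**Proposition 10.** *Under the assumptions stated before Eq. (12), the first two moments of $\mu$ and $\mu'$ agree, and Eq. (12) holds.*

*Proof.* We have $\|\Gamma_*\|_{\rm op}\le L/d$. By Eq. (9), we may therefore replace the ME ensemble by the Gaussian ensemble with profile (11).

*Moments.* For any variance profile $\gamma$ with marginals $p$ and $q$, Wick's theorem gives $\mathbb E\operatorname{Tr}W=1$ and

$$\begin{aligned}
\mathbb E\operatorname{Tr}W^2&=\sum_ip_i^2+\sum_jq_j^2,\\
\mathbb E\operatorname{Tr}W^3&=\sum_ip_i^3+\sum_jq_j^3+3\sum_{ij}p_i\gamma_{ij}q_j+\sum_{ij}\gamma_{ij}^3.
\end{aligned}\tag{S9}$$

The $k$th moment of the mean level density is $d^{k-1}\mathbb E\operatorname{Tr}W^k$.

Each of the 24 pairings in $\mathbb E\operatorname{Tr}W^4$ is a sum over the labellings of a connected bipartite multigraph with four edges. All entries, row sums and column sums of $\gamma$ are at most $\ell=L/\min(d,K)$. Bound each edge outside a spanning tree by $\ell$, and then sum out leaves until one edge remains, which sums to $1$. This gives $\mathbb E\operatorname{Tr}W^4\le24\ell^3$. The fourth moments are thus bounded, so the first three moments pass to weak limits.

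For the product profile, the last term of Eq. (S9) contributes at most $L^4/K^2\to0$ to the third moment. For the Cauchy profile it is non-negative. It therefore suffices to prove

$$\mathcal C:=\sum_{ij}p_i(\gamma_{ij}-p_iq_j)q_j\ \ge\ \frac{\hat G_1^2\hat G_2^2}{256L^8N}, \tag{S10}$$

where $\hat G_1=d^{-1}\sum_{ik}|p_i-p_k|\to G_1$ and $\hat G_2=K^{-1}\sum_{jl}|q_j-q_l|\to G_2$.

*Positivity.* The quantity $\mathcal C$ is the covariance of $p_i$ and $q_j$ under the law $\gamma$. Symmetrising,

$$\mathcal C=\frac14\sum_{ijkl}(p_i-p_k)(q_j-q_l)(\gamma_{ij}\gamma_{kl}-\gamma_{il}\gamma_{kj}).$$

The Cauchy form gives

$$\gamma_{ij}\gamma_{kl}-\gamma_{il}\gamma_{kj}=(A_i-A_k)(B_j-B_l)\,\gamma_{ij}\gamma_{kl}\gamma_{il}\gamma_{kj}.$$

Since $p_i$ decreases with $A_i$, and $q_j$ with $B_j$, every term in $\mathcal C$ is non-negative.

*Lower bound.* From $p_i\le K/A_i$ we get $A_i\le LN$, and likewise $B_j\le LN$. Hence $\gamma_{ij}\ge1/(2LN)$. Next,

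$$|p_i-p_k|=|A_i-A_k|\sum_j\gamma_{ij}\gamma_{kj}\le|A_i-A_k|\,\frac{L}{dA_i}.$$

For the column with the smallest $B_j$, we have $L/K\ge q_j\ge\sum_i1/(2A_i)$. These two bounds and the Cauchy–Schwarz inequality give

$$\sum_{ik}|p_i-p_k||A_i-A_k|\ge\frac dL\sum_{ik}(p_i-p_k)^2A_i\ge\frac dL\,\frac{(d\hat G_1)^2}{d\sum_iA_i^{-1}}\ge\frac{d^2K\hat G_1^2}{2L^2}.$$

The corresponding sum over columns is at least $K^2d\,\hat G_2^2/(2L^2)$. Multiplying the two by $\frac14(2LN)^{-4}$ gives Eq. (S10). ∎

## IV. Page curves

For every state $\rho$ and every $\Lambda\ge1$, integrating one eigenvalue at a time gives

$$\int_0^\Lambda\Phi_\rho(t)\,\frac{dt}t=S(\rho)+1+\ln\Lambda. \tag{S11}$$

The function $\Phi_*=\min(\Phi_{\rho_0},\Phi_{\sigma_0})$ is concave and piecewise linear, with non-negative integer slopes. It vanishes at $0$ and equals $1$ for $t\ge1$. It is therefore the function $\Phi$ of some probability vector, and it obeys Eq. (S11) with entropy $S_*$. One vector majorises another exactly when its $\Phi$ is nowhere larger, so this vector is the join of $p$ and $q$.

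For $t>0$, let $\mathcal I=\{i:p_i\ge t\}$ and $\mathcal J=\{j:q_j\ge t\}$. Let $\omega$ be the matrix $\psi$ with the rows in $\mathcal I$ and the columns in $\mathcal J$ set to zero, and put $Q(t)=\mathbb E\|\omega\|_2^2$.

### IV.1 Maximum-entropy ensemble

**Theorem 11.** *Every ensemble of pure states with average marginals $\rho_0$ and $\sigma_0$ has $\mathbb ES(\rho)\le S_*$. The ME ensemble has $\mathbb ES(\rho)\ge S_*-3$.*

*Proof.* The quantity $\Phi_\rho(t)$ is concave in $\rho$, and it takes the same value on the two marginals of a pure state. Hence $\mathbb E\Phi_\rho\le\Phi_*$, and Eq. (S11) gives the upper bound.

For the lower bound, the eigenvalues of $\mathcal M$ have the form $m_{ij}=\alpha_i+\alpha_j'$. They are positive by Lemma 1, so we may take all $\alpha_i$ and $\alpha_j'$ positive. The mean weights $s_{ij}$ have row sums $p_i$ and column sums $q_j$. We first bound the entropy in terms of $Q$, and then bound $Q$ in terms of $\Phi_*$.

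*Step 1.* The singular values of $\omega$ are at most those of $\psi$, and $\min(x,t/2)\ge x-x^2/(2t)$. Thus

$$\Phi_\rho(t/2)\ge\|\omega\|_2^2-\frac{\operatorname{Tr}(\omega\omega^\dagger)^2}{2t}.$$

We average over the phases and use item 3 of Lemma 1. With all row indices outside $\mathcal I$ and all column indices outside $\mathcal J$,

$$\mathbb E\operatorname{Tr}(\omega\omega^\dagger)^2=\sum_i\sum_{j\ne l}\mathbb Er_{ij}r_{il}+\sum_j\sum_{i\ne k}\mathbb Er_{ij}r_{kj}+\sum_{ij}\mathbb Er_{ij}^2\le\sum_{p_i<t}p_i^2+\sum_{q_j<t}q_j^2.$$

The right side, integrated against $dt/(2t^2)$ over $(0,\infty)$, equals $1$. Integrating the previous inequality against $dt/t$ over $(0,2)$ therefore gives

$$\mathbb ES(\rho)+1\ge\int_0^2Q(t)\,\frac{dt}t-1. \tag{S12}$$

*Step 2.* We claim that

$$Q(t)\ge\Phi_*(2t)-\sum_{i\in\mathcal I}\min(p_i,2t)-\sum_{j\in\mathcal J}\min(q_j,2t). \tag{S13}$$

If $\mathcal I$ contains every row or $\mathcal J$ contains every column, the right side is at most zero and the claim holds.

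Otherwise, let $i_0$ minimise $\alpha_i$ over $i\notin\mathcal I$, and let $j_0$ minimise $\alpha_j'$ over $j\notin\mathcal J$. The claim is symmetric in rows and columns, so we may assume $\alpha_{i_0}\le\alpha_{j_0}'$. For every $i$ and every $j\notin\mathcal J$, we then have $m_{i_0j}\le2\alpha_j'\le2m_{ij}$. Item 2 of Lemma 1 gives $s_{ij}\le2s_{i_0j}$. Since $p_{i_0}<t$,

$$\sum_{j\notin\mathcal J}s_{ij}\le\min(p_i,2t).$$

Now $Q(t)=\sum_{j\notin\mathcal J}q_j-\sum_{i\in\mathcal I}\sum_{j\notin\mathcal J}s_{ij}$, and $\sum_{j\notin\mathcal J}q_j=\Phi_{\sigma_0}(2t)-\sum_{j\in\mathcal J}\min(q_j,2t)$. This proves Eq. (S13).

*Step 3.* We have $\int_0^p\min(p,2t)\,dt/t=(1+\ln2)p$. Equations (S11) and (S13) therefore give

$$\int_0^2Q(t)\,\frac{dt}t\ge(S_*+1+\ln4)-2(1+\ln2)=S_*-1.$$

Substituting this into Eq. (S12) completes the proof. ∎

The one-sided ME ensemble has average environment state $I/K$. It is therefore also the maximiser of the two-sided problem with $\sigma_0=I/K$, and Theorem 11 applies to it.

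### IV.2 Doubly correlated ensemble

**Proposition 12.** *Let $X$ equal $-\ln p_i$ with probability $p_i$, and independently let $X'$ equal $-\ln q_j$ with probability $q_j$. Every ensemble of pure states with global average $\rho_0\otimes\sigma_0$ satisfies*

$$\mathbb ES(\rho)\le\mathbb E\min(X,X')+1.$$

*Consequently Eq. (15) holds.*

*Proof.* The matrix $\psi-\omega$ has rank at most $|\mathcal I|+|\mathcal J|$. By the Eckart–Young theorem, the eigenvalues of $\rho$ beyond the largest $|\mathcal I|+|\mathcal J|$ sum to at most $\|\omega\|_2^2$. Hence

$$\mathbb E\Phi_\rho(t)\le Q(t)+t\,(|\mathcal I|+|\mathcal J|).$$

For a product average, $Q(t)=P(\min(X,X')>-\ln t)$. Also $\int_0^1(|\mathcal I|+|\mathcal J|)\,dt=2$. Equation (S11) now gives the stated bound.

For the TFIM example, $\sigma_0=\rho_0$ and so $S_*=S(\rho_0)$. The first part of Eq. (15) is then Theorem 11.

For the second part, the Born-weighted doubly correlated ensemble has global average exactly $\rho_0\otimes\rho_0$. Its mean entropy is thus at most $S(\rho_0)-\frac12\mathbb E|X-X'|+1$.

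The open TFIM is equivalent to $N_d$ free fermionic modes with uniformly bounded energies $\varepsilon_k$ [25], and $\sum_k\varepsilon_k^2=4\operatorname{Tr}H^2/d\asymp N_d$. Hence $X$ is a sum of $N_d$ independent, uniformly bounded variables, with total variance $C_V\asymp N_d$. Applying (F5) to $X-X'$ gives

$$\tfrac12\mathbb E|X-X'|=\sqrt{C_V/\pi}+O(1).$$

By Remark 9, removing the Born weight changes the mean entropy by at most $\frac12\operatorname{Tr}\rho_0^2\,\ln d$. A positive fraction of the $\varepsilon_k$ are bounded, so this is exponentially small in $N_d$. The second part of Eq. (15) therefore holds with or without the Born weight. ∎
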